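\documentclass[11pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Conjecture II in type $E_6$]{Conjecture II in type $E_6$: zero-cycles on torsors when the Tits algebra has index nine}
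\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre's Conjecture II predicts that torsors under semisimple simply connected groups are trivial over a perfect field of cohomological dimension at most $2$. In type $E_6$ it is known when the Tits algebra has index at most $3$. We prove that, when the index is $9$, every torsor has a zero-cycle of degree one. In particular the conjecture holds for these groups when the absolute Galois group is a pro-$\ell$ group. The proof passes between subgroups of type $A_2^3$ by means of an identity between cubic symbols. It also classifies the groups in question when the absolute Galois group is pro-$3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a perfect field with $\cd(K)\leq 2$ and let $G$ be a semisimple simply connected $K$-group. Serre's Conjecture II \cite{Ser62} asserts that $H^1(K,G)=1$. Its analogue in dimension one, Conjecture I, is a theorem of Steinberg. Lourdeaux and Zidani \cite{LZ26} have extended that theorem to unirational groups over imperfect fields by reducing to the reductive case. In dimension two, Nguyen \cite{Ngu26} has given a reduction of the same kind for pseudo-reductive groups, but there the semisimple case is itself open.

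Conjecture II was proved by Merkurjev and Suslin in inner type $A$ \cite{Sus84}, and by Bayer-Fluckiger and Parimala for classical groups, $G_2$ and $F_4$ \cite{BP95}. For quasi-split groups without $E_8$ factors see \cite{Gil01, Gar01, Che03}. A group of type $E_6$ has a \emph{Tits algebra}, which is central simple of degree $27$ over $K$ or over a quadratic extension, so its index is $1$, $3$, $9$ or $27$. Gille \cite{Gil01} settled the indices $1$ and $3$. This paper deals with index $9$.

\begin{theoremAlpha}[Cor.~\ref{cor zero cycles}]\label{thm A}
Let $K$ be a perfect field with $\cd(K)\leq 2$. Let $G$ be a simply connected $K$-group of type $E_6$, inner or outer, whose Tits algebra has index at most $9$. Then every $G$-torsor has a zero-cycle of degree one. If the absolute Galois group of $K$ is a pro-$\ell$ group, then $H^1(K,G)=1$.
\end{theoremAlpha}

Index $9$ does not occur over the fields studied in \cite{CGP04}, where period and index agree. It does occur in general, and the groups in question are then anisotropic.

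\begin{example}\label{ex existence}
Let $A=(a,b)\otimes(c,d)$ be the product of two generic cubic symbol algebras over $\mathbb{C}(a,b,c,d)$. Following Merkurjev \cite{Mer91}, alternately make extensions of degree prime to $3$ and adjoin function fields of the varieties $\{\Nrd_D=\lambda\}$. These varieties are torsors under simply connected groups, so their function fields lower no index (this follows from \cite{Mer97}). The limit is a field $K$ with $\cd(K)=2$ and pro-$3$ Galois group over which $A$ has index $9$. By Theorem \ref{thm C} below, $A$ is the Tits class of a $K$-group of type $E_6$.
\end{example}

Theorem \ref{thm A} falls short of Conjecture II for $E_6$ in two ways. We do not know how to pass from a zero-cycle of degree one to a rational point over an arbitrary field of dimension two. And for index $27$ we only obtain a zero-cycle of degree $3$. When the Tits algebra is a product of two algebras of degree $3$, or more generally when a cubic extension lowers its index, we can say which extensions suffice.

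\begin{theoremAlpha}[Thm.~\ref{thm main} and Cor.~\ref{cor towers}]\label{thm B}
Let $K$ and $G$ be as in Theorem \ref{thm A}, and suppose that the Tits algebra has index at most $3$ over some extension of its center of degree at most $3$. Then every $G$-torsor becomes trivial over a tower of extensions of degree $2$ or $4$.
\end{theoremAlpha}

The proof occupies Sections \ref{sec triples} to \ref{sec main}. We show that a form of $E_6$ is determined by its Tits class, by moving from one subgroup of type $A_2^3$ to another.

\begin{itemize}
\item Section \ref{sec triples}. A group which is isotropic over a cubic extension $L$ comes from three algebras of degree $3$ with sum zero in $\Br(K)$, the first of which contains $L$. The use of conjugate parabolic subgroups here goes back to Harder \cite{Har66} and Gille \cite{Gil01}.
\item Section \ref{sec kummer}. The geometry of $3\times3\times3$ tensors provides elements of the three algebras whose cubes are scalars with product $1$. The group is then a twist of an isotropic group by an element of order three, which is given by two Kummer elements of a single algebra.
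\item Section \ref{sec markings}. We classify such elements of order three by an algebra of degree $3$ over a cubic extension, and compute this algebra as a symbol.
\item Section \ref{sec identity}. We prove an identity between two of these symbols, Proposition \ref{prop identity}. It replaces two arbitrary Kummer elements by two which normalize a common subfield. This is the main new step, and it needs no assumption on $\cd(K)$.
\end{itemize}

In Section \ref{sec main} we combine these steps with Rost's chain lemma \cite{Ros99}. We also obtain a classification.

\begin{theoremAlpha}[Cor.~\ref{cor classification}]\label{thm C}
Let $K$ have characteristic $0$, with $\cd(K)\leq2$ and pro-$3$ absolute Galois group. Let $\bG$ be the split adjoint group of type $E_6$. The Tits class is a bijection from the set of elements of $H^1(K,\bG)$ whose Tits class has index at most $9$ onto the set of sums of two cubic symbols in $\Br(K)$.
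\end{theoremAlpha}

\section{Notation and review of the notions used}\label{sec notation}

\subsection{Conventions}
\begin{itemize}
\item Unless stated otherwise, $K$ has characteristic $0$ and contains a primitive cube root of unity $\omega$. We use $\omega$ to identify $\mu_3$ with $\mathbb{Z}/3$.
\item Brauer groups are written additively. A class of index at most $3$ is identified with the algebra of degree $3$ that represents it.
\item For nonzero elements of a field, $a\equiv b$ means that $a/b$ is a cube.
\end{itemize}

\subsection{Symbols and Kummer elements}\label{par symbols}
The cubic symbol $(a,b)\in\Br(K)$ is bilinear and alternating. It vanishes exactly when $b$ is a norm from $K[X]/(X^3-a)$; for instance $(a,1+a)=0$.

An element $y$ of an algebra $D$ of degree $3$ is \emph{Kummer} if its characteristic polynomial is $X^3-a$ with $a\neq0$. This means that $y$ is invertible and $\Trd(y)=\Trd(y^2)=0$, and then $y^3=\Nrd(y)=a$. If $D$ is a division algebra, the cubes of its Kummer elements are called its \emph{slots}. Thus $a$ is a slot if and only if $K(\sqrt[3]{a})$ splits $D$, if and only if $D=(a,b)$ for some $b$. Rost's chain lemma \cite{Ros99} says that for two slots $a,a''$ there are $b,a',b'$ with
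\[ D=(a,b)=(a',b)=(a',b')=(a'',b'). \]

\subsection{Fields of dimension two}\label{par dimension}
Let $K$ be perfect with $\cd(K)\leq2$. We use two theorems, which also apply to finite extensions of $K$.
\begin{itemize}
\item (Merkurjev--Suslin, \cite[Thm.~24.8]{Sus84}.) The reduced norm of every central simple $K$-algebra is surjective.
\item (Gille, \cite[\S IV.2]{Gil01}; see also \cite{Gil10}.) If $G$ is simply connected of type $E_6$ and its Tits algebra has index at most $3$, then $H^1(K,G)=1$.
\end{itemize}
We shall mostly work under the following hypothesis.
\begin{equation}\label{star}\tag{$*$}
\text{$\cd(K)\leq 2$, and $K$ has no field extension of degree $2$ or $4$.}
\end{equation}
It implies that cubic extensions of $K$ are cyclic and that $K$-groups of type $E_6$ are inner.

\subsection{The subgroup of type $A_2^3$}\label{par H}
Let $\bG$ be the split adjoint group of type $E_6$, let $\widetilde{\bG}$ be its simply connected cover and $Z$ the center of $\widetilde{\bG}$. We recall the standard model (see \cite{Ada96, Vin76})
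\[ \mathfrak{g}=\mathfrak{h}\oplus W\oplus W^*,\qquad \mathfrak{h}=\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus\mathfrak{sl}(V_3),\qquad W=V_1\otimes V_2\otimes V_3, \]
where $V_i=K^3$. The connected subgroup of $\bG$ with Lie algebra $\mathfrak h$ is $\bH=\SL_3^3/\mu$, where $\mu=\{\zeta\in\mu_3^3:\zeta_1\zeta_2\zeta_3=1\}$. Its inverse image in $\widetilde{\bG}$ is the quotient of $\SL_3^3$ by the diagonal $\mu_3$. We identify $Z=\mu/\mu_3$ with $\mu_3$ by $\zeta\mapsto\zeta_2/\zeta_3$.

The center of $\bH$ is generated by $\theta_0=(\omega,1,1)$. The group $N_{\bG}(\bH)/\bH$ is the symmetric group on the three factors. Its even elements fix $\theta_0$ and its odd elements invert it. Over $\Kbar$, all subgroups of type $A_2^3$ are conjugate to $\bH$.

By a \emph{form} we mean an element $\xi\in H^1(K,\bG)$. Its \emph{Tits class} $t(\xi)$ is its image in $H^2(K,Z)\subset\Br(K)$. Up to sign, this is the class of the Tits algebra. The forms with Tits class $t(\xi)$ are the images of the torsors under the twist of $\widetilde{\bG}$ by $\xi$. So when $\cd(K)\leq2$, Gille's theorem shows that a form whose Tits class has index at most $3$ is determined by that class.

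\subsection{Twisting by an element of order three}\label{par twisting}
Let $\widetilde M\to M$ be a central isogeny with kernel $\mu_3$. Let $\theta\in M(K)$ have order $3$, and suppose that its lifts to $\widetilde M(\Kbar)$ have order $3$. For $g\in K^\times$ with Kummer character $\chi_g$, \emph{twisting by $g$ along $\theta$} means twisting by the cocycle $\gamma\mapsto\theta^{\chi_g(\gamma)}$.

The inverse image of $\langle\theta\rangle$ is an extension of Galois modules killed by $3$. Hence the coboundary of this cocycle is a symbol $(f,g)$, where $f\in K^\times/K^{\times3}$ is the class of the fiber over $\theta$, up to an inversion that depends only on conventions. We call $f$ the \emph{multiplier} of $\theta$. We fix the sign of $\chi_g$ so that a Kummer element $y$, viewed in $\PGL_1(D)$, has multiplier $y^3$.

\section{From groups of type $E_6$ to triples of algebras}\label{sec triples}

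The aim of this section is to reduce a form to $\bH$ while prescribing a subfield of one of the three algebras. An $\bH$-torsor defines, through $\bH\to\PGL_3^3$, three algebras $D_1,D_2,D_3$ of degree $3$. By Hilbert's Theorem 90, the twisted group $H$ satisfies
\[ H(K)=\Big\{(y_1,y_2,y_3)\in\prod D_i^\times:\prod\Nrd(y_i)=1\Big\}\Big/\Big\{\text{scalars with product }1\Big\}. \]

\begin{lem}\label{lem triples}
Assume $\cd(K)\leq2$. Then $H^1(K,\bH)$ is in bijection with the set of triples $(D_1,D_2,D_3)$ of algebras of degree $3$ such that $D_1+D_2+D_3=0$. The corresponding form, written $[D_1,D_2,D_3]$, has Tits class $D_2-D_3=D_1-D_2$.
\end{lem}

\begin{proof}
Consider the central extension $1\to\langle\theta_0\rangle\to\bH\to\PGL_3^3\to1$. The obstruction to lifting $(D_1,D_2,D_3)$ is $\sum D_i$. Two lifts differ by an element of $K^\times/K^{\times3}$, taken modulo the image of $\prod\PGL_1(D_i)(K)$ under the product of the reduced norms. This map is onto. The last assertion follows from our identification of $Z$.
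\end{proof}

Let $\bX\subset\mathbb{P}(\mathfrak g)$ be the variety of root lines, which has dimension $21$. Let $\bN_1$ be the normalizer of $\mathfrak{sl}(V_1)$ in $\bG$. It normalizes $\bH$, so it contains $\bH$ with index $2$. The next lemma is classical (compare \cite{CSUW01}).

\begin{lem}\label{lem three lines}
The triples of root lines which generate a conjugate of $\mathfrak{sl}(V_1)$ form a dense open subset $\mathcal U$ of $\bX^3$.
\end{lem}

\begin{proof}
The root lines in $\mathfrak{sl}(V_1)$ are spanned by the nilpotent matrices of rank one, and form a smooth threefold. Let $U$ be the open set of triples of such lines that generate $\mathfrak{sl}(V_1)$. It contains $(E_{12},E_{23},E_{31})$. The map $\bG\times^{\bN_1}U\to\bX^3$ is injective, and both sides are smooth and irreducible, of dimension $54+9=63$. It is therefore an open immersion.
\end{proof}

\begin{prop}\label{prop descent}
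Assume \eqref{star}. Let $\xi$ be a form such that $t(\xi)$ has index $9$ over $K$ and index $3$ over $L=K(\sqrt[3]{l})$. Then $\xi=[D_1,D_2,D_3]$, where the $D_i$ are division algebras and $l$ is a slot of $D_1$.
\end{prop}

\begin{proof}
Put $A=t(\xi)$ and let $X$ be the twist of $\bX$. By Gille's theorem, $\xi_L=[0,-A_L,A_L]$. Hence $X(L)\neq\emptyset$ and $\mathrm{R}_{L/K}(X_L)$ is a rational variety. So there is a point of $X(L)$ whose three conjugates form a triple in $\mathcal U$. They generate a subalgebra defined over $K$, which reduces $\xi$ to $\bN_1$. As $K$ has no quadratic extension, $\xi$ reduces to $\bH$. The first factor contains a root line over $L$, so $L$ splits $D_1$. If some $D_i$ were split, $A$ would have index at most $3$.
\end{proof}

\section{From triples of algebras to pairs of Kummer elements}\label{sec kummer}

We now rewrite a triple in terms of one algebra and two of its slots. Call $(y_1,y_2,y_3)\in H(K)$ a \emph{Kummer triple} if each $y_i$ is Kummer. Put $a_i=y_i^3$, so that $a_1a_2a_3=1$. By \S\ref{par twisting}, twisting by $g$ along a Kummer triple adds $(a_i,g)$ to $D_i$. Its multiplier in the adjoint group of type $E_6$ is therefore $a_2/a_3$.

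\begin{prop}\label{prop cube}
Assume \eqref{star}. The twist $H$ of $\bH$ by any $\bH$-torsor contains a Kummer triple.
\end{prop}

\begin{proof}
We use the generic stabilizer of $\bH$ on $W$. It is well known (\cite{Vin76}, \cite[\S5]{BH16}), and we recall the argument. Index bases by $\mathbb{Z}/3$. Let $\Gamma\simeq(\mathbb{Z}/3)^2$ be the subgroup of $\bH$ generated by the diagonal images of $\mathrm{diag}(1,\omega,\omega^2)$ and of the cyclic permutation matrix. Its nontrivial elements are Kummer triples. It fixes the space $\mathfrak c$ of tensors
\[ w=\sum_{i,j}\lambda_j\,e_i\otimes e_{i+j}\otimes e_{i+2j}. \]
Write $w=\sum e_i\otimes M_i$ with matrices $M_i$. Then
\[ \det\Big(\sum x_iM_i\Big)=(\lambda_0^3+\lambda_1^3+\lambda_2^3)\,x_0x_1x_2-\lambda_0\lambda_1\lambda_2\,(x_0^3+x_1^3+x_2^3). \]
For general $w$ this is a general plane cubic, whose group of projective automorphisms has order $18$.

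The stabilizer of $w$ embeds in this group. Indeed, if $(1,y_2,y_3)$ fixes $w$, then $y_2$ commutes with the $M_iM_0^{-1}$. These have no common invariant subspace because the cubic is irreducible, so $y_2$ and $y_3$ are inverse scalars. Thus $\Gamma$ is the unique Sylow $3$-subgroup of the stabilizer. The normalizer of $\Gamma$ in $\bH$ is finite, so $\bH\times\mathfrak c\to W$ has a finite fiber over $w$. Both sides have dimension $27$, so this map is dominant.

Now take a general $K$-point of the twist of $W$. The Galois group acts on the Sylow $3$-subgroup of its stabilizer in $H$, and permutes the four subgroups of order $3$. By \eqref{star}, one of them is stable and its elements are rational. A generator is a Kummer triple.
\end{proof}

Assume $\cd(K)\leq 2$. Let $D$ be a division algebra of degree $3$, let $a_2,a_3$ be slots of $D$, and let $g\in K^\times$. Set
\[ \xi(D;a_2,a_3;g)=\big[-(a_2a_3,g),\ D+(a_2,g),\ -D+(a_3,g)\big]. \]
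This is the twist of $[0,D,-D]$ by $g$ along any Kummer triple with $y_2^3=a_2$ and $y_3^3=a_3$. Its Tits class is $(a_2/a_3,g)-D$. It depends only on the classes of $a_2,a_3,g$ modulo cubes.

\begin{coro}\label{cor normal form}
Assume \eqref{star}. If the Tits class of $[D_1,D_2,D_3]$ has index $9$, then
$[D_1,D_2,D_3]=\xi(D;a_2,a_3;g)$
for some $D,a_2,a_3,g$, where $a_2$ is also a slot of $D_2$.
\end{coro}

\begin{proof}
By Proposition \ref{prop cube} there are slots $a_i$ of $D_i$ with $a_1a_2a_3=1$. Write $D_1=(a_1,g)$ and put $D=D_2-(a_2,g)$. Then $-D+(a_3,g)=-D_1-D_2=D_3$. So $D$ is split by $K(\sqrt[3]{a_2})$ and by $K(\sqrt[3]{a_3})$. It is nonzero because the Tits class is not a symbol.
\end{proof}

Some forms can be written in two such ways.

\begin{lem}\label{lem symmetry}
Assume $\cd(K)\leq2$. If $(f,v)=0$, and $(v,w)$ and $(g,f)$ are nonzero, then
\[ \xi\big((v,w);\,w/f,\,wf;\,g\big)=\xi\big((g,f);\,v/g,\,1/(vg);\,w\big). \]
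\end{lem}

\begin{proof}
Both sides equal $\big[(w,g),\ (w/f,\,g/v),\ (wf,\,gv)\big]$.
\end{proof}

\section{Elements of order three}\label{sec markings}

To compare the forms $\xi(D;a_2,a_3;g)$, we compare the elements along which we twist. We classify these by their centralizers.

\subsection{Marked forms}
A \emph{marking} of a form is a $K$-point $\theta$ of the twisted adjoint group which is conjugate to $\theta_0$ over $\Kbar$. Marked forms are classified by $H^1(K,\bN)$, where $\bN=Z_{\bG}(\theta_0)$. There is a central extension
\begin{equation}\label{eq N}
1\to\langle\theta_0\rangle\to\bN\to\PGL_3^3\rtimes\mathbb{Z}/3\to1 .
\end{equation}
A marked form thus defines a cyclic cubic $K$-algebra $F$ and an algebra $\cD$ of degree $3$ over $F$. Twisting by $g$ along $\theta$ is the action of $H^1(K,\langle\theta_0\rangle)$ on $H^1(K,\bN)$.

Centralizers of semisimple elements of $\widetilde{\bG}$ are connected, so the commutator with a lift of $\theta_0$ is an isomorphism $\bN/\bH\simeq Z$. Hence $F$ is the Kummer algebra of the multiplier $f$ of $\theta$. Over $F$, the marked form reduces to $\bH$, and its three algebras are the conjugates of $\cD$. Therefore
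\begin{equation}\label{eq tits over F}
t(\xi)_F=\cD-\sigma\cD
\end{equation}
for a generator $\sigma$ of $\Gal(F/K)$ that depends only on $f$.

\begin{lem}\label{lem marked}
Assume $\cd(K)\leq2$, and let $f$ be a noncube.
\begin{enumerate}
\item The twist by $g$ of a marked form with multiplier $f$ depends on $g$ only through $(f,g)$.
\item Two marked forms with multiplier $f$, the same Tits class and the same algebra $\cD$ are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
If $(f,g)=0$, then $g$ is a norm from $F$, so $g=N_{F/K}(\Nrd x)$ for some $x\in\cD^\times$. Thus $g$ is in the image of the connecting map of the twist of \eqref{eq N}, and twisting by $g$ does nothing. This proves (1). In (2), the two marked forms differ by a twist by some $g$. Their Tits classes differ by $(f,g)$, so (1) applies.
\end{proof}

For the form $[0,D,-D]$ we identify the twist of $W$ with $K^3\otimes D$. An element $(y_1,y_2,y_3)$ with $y_2,y_3\in D^\times$ acts by $e\otimes x\mapsto y_1e\otimes y_2xy_3$.

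\begin{lem}\label{lem centralizer}
Every Kummer triple is a marking. Moreover, let $y_2,y_3\in D$ be Kummer, with $f=y_2^3/y_3^3$ a noncube. Put $F=K(\phi)$ with $\phi^3=f$, and let $h\in D_F^\times$ satisfy $y_2h=\phi hy_3$. Then for every $c\in K^\times$ there is a Kummer triple $(y_1,y_2,y_3)$ for $[0,D,-D]$ whose algebra is
\[ \cD=\pm\big(y_3^3,\ c\Nrd(h)\big)\in\Br(F). \]
\end{lem}

\begin{proof}
Let $\theta$ be a Kummer triple with cubes $a_i$. The identity component $T$ of its centralizer in $H$ is a maximal torus. Over $\Kbar$, the root spaces of $T$ in $W$ are the products $W_\alpha$ of eigenlines of the $y_i$, indexed by the triples of eigenvalues $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. The scalar product of two of these roots is the number of their common coordinates minus one.

The element $\theta$ fixes the nine lines $W_\alpha$ with $\alpha_1\alpha_2\alpha_3=1$. They fall into three sets $\{\alpha,\omega\alpha,\omega^2\alpha\}$, distinguished by the value of $\alpha_2/\alpha_3$. These sets span mutually orthogonal systems of type $A_2$. So $\theta$ generates the center of a subgroup of type $A_2^3$, and is a marking.

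For the second assertion, start with any Kummer matrix $y_1$ with $y_1^3=(a_2a_3)^{-1}$. Consider the factor with $\alpha_2/\alpha_3=\phi$. It is $\SL_1(\cD)$. The group $\Gal(\Kbar/F)$ permutes its root spaces $W_{\omega^m\alpha}$ as it permutes the cube roots of $a_3$. So $T$ defines a subalgebra $F[X]/(X^3-a_3)$ of $\cD$.

Let $e\in K^3$ be a cyclic vector for $y_1$, and let $w$ be the $\theta$-invariant component of $e\otimes h$. It is defined over $F$. Write $e=\sum e_m$ and $h=\sum h_m$ as sums of three eigenvectors, where the $h_m$ are matrices of rank one. With a suitable numbering,
\[ w=w_0+w_1+w_2,\qquad w_m=e_m\otimes h_m\in W_{\omega^m\alpha}. \]
In $\cD\otimes\Kbar=M_3(\Kbar)$, the $w_m$ are multiples of $E_{12},E_{23},E_{31}$. So $w$ induces a nontrivial automorphism of the above subalgebra, and $w^3=\pm\tr(w_0[w_1,w_2])$.

Up to a constant, this trace is the Killing form of $\mathfrak g$ evaluated on $w_0$ and $[w_1,w_2]$. That is a nonzero $\SL_3^3$-invariant trilinear form on $W$, hence a multiple of $\det\otimes\det\otimes\det$. Thus there is a constant $\kappa\in K^\times$ such that
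\[ w^3=\pm\kappa\det(e_0,e_1,e_2)\Nrd(h),\qquad \cD=\pm(a_3,w^3). \]
Finally, $\det(e_0,e_1,e_2)$ lies in $K^\times$. Replacing $(y_1,e)$ by $(\gamma y_1\gamma^{-1},\gamma e)$ multiplies it by $\det\gamma$, so it can be given any value.
\end{proof}

In the isotropic case every marking is of this kind.

\begin{lem}\label{lem linear descent}
Assume \eqref{star}. A marked form whose Tits class $-D$ has index at most $3$ is isomorphic to $[0,D,-D]$ marked by a Kummer triple.
\end{lem}

\begin{proof}
Let $\theta$ be the marking and $X$ the twist of $\bX$. Let $X^\circ$ be the open set of those $x$ for which $(x,\theta x,\theta^2x)\in\mathcal U$. For $x\in X^\circ$, let $\mathfrak h_x$ be the normalizer of the subalgebra that this triple generates. It is stable under $\theta$.

Over $\Kbar$ we may take for $\theta$ the Kummer triple whose three entries are the cyclic permutation matrix. Then $x=E_{12}$ lies in $X^\circ$ and $\dim\mathfrak h_x^\theta=6$. This dimension is locally constant and $X^\circ$ is irreducible, so it is always $6$.

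By Gille's theorem the form is $[0,D,-D]$. So $X$ is rational and we can choose $x\in X^\circ(K)$. As in Proposition \ref{prop descent}, this gives a reduction to $\bH$ whose first algebra is split. The Tits class forces its triple to be $(0,D,-D)$. Since $\theta$ has odd order, it lies in $H(K)$, say $\theta=(y_1,y_2,y_3)$. Each $y_i^3$ is a scalar, and each $y_i$ has distinct eigenvalues because $\dim\mathfrak h_x^\theta=6$. So each $y_i$ is Kummer.
\end{proof}

\section{The symbol identity}\label{sec identity}

In this section there is no assumption on $\cd(K)$. Let $D$ be a division algebra of degree $3$, let $y\in D^\times$ and put $f=\Nrd(y)$. We assume that $f$ is not a cube, that $F=K(\phi)$ with $\phi^3=f$ does not split $D$, and that $V=K(y)$ is cyclic over $K$. Choose a generator $\tau$ of $\Gal(V/K)$. Then
\[ D=V\oplus V^+\oplus V^-,\qquad V^\pm=\{z\in D: zx=\tau^{\pm1}(x)z\text{ for all }x\in V\}. \]

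Let $\Phi(y)$ be the set of Kummer elements $z$ such that $yz$ is also Kummer. It contains the nonzero elements of $V^+$ and of $V^-$. For $z\in\Phi(y)$, put
\[ h(z)=1+\phi^{-1}y+\phi^{-2}yzyz^{-1},\qquad n(z)=\Nrd h(z). \]
The element $h(z)$ of the division algebra $D_F$ is nonzero, so $n(z)\in F^\times$. Since $(yz)^3=fz^3$, we have $yz\,h(z)=\phi\,h(z)z$. Thus Lemma \ref{lem centralizer} applies to $(y_2,y_3)=(yz,z)$ with this $h$.

\begin{prop}\label{prop identity}
Let $z\in\Phi(y)$ have a nonzero component $z^+$ in $V^+$. Then there are a nonzero $z_*\in V^+$ and a scalar $c\in K^\times$ such that
\[ \big(z^3,\ c\,n(z)\big)=\big(z_*^3,\ c^{-1}n(z_*)\big)\quad\text{in }\Br(F). \]
\end{prop}

It is essential that $c$ lies in $K$ and not only in $F$.

\begin{proof}
Split $D$ over $\Kbar$ so that $x\in V$ becomes $\mathrm{diag}(x,\tau x,\tau^2x)$. Write $y=\mathrm{diag}(y_1,y_2,y_3)$. Indices are taken modulo $3$, and $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The elements of $V^+$ are supported on the entries $(i,j)$. We write $M^\#$ for the adjugate of a matrix $M$.

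\smallskip
\emph{Step 1: invariants of $y$.} Put
\[ \delta_k=y_i-y_j,\qquad r_k=y_j/y_i,\qquad e_k=r_k+r_k^{-1}-2=y_k\delta_k^2/f. \]
The $\delta_k$ are the entries of an element $\delta\in V^\times$. Define elements of $K$ by
\[ \Delta=\delta_1\delta_2\delta_3,\qquad \alpha=\sum r_k-3,\qquad \beta=\sum r_k^{-1}-3,\qquad d=\beta-\alpha. \]
As $r_1r_2r_3=1$, we have $\prod(X-r_k)=(X-1)^3-\alpha X^2+\beta X$. Setting $X=1$ gives $d=\Delta/f\neq0$. Multiplying by the same polynomial for the $r_k^{-1}$ and setting $E=(X-1)^2/X$ gives
\begin{equation}\label{eq e}
\prod(E-e_k)=E(E-\alpha)(E-\beta)-d^2 .
\end{equation}
In particular $\sum e_k=\alpha+\beta$ and $\sum e_k^2=\alpha^2+\beta^2$.

\smallskip
\emph{Step 2: coordinates of $z$.} The conditions $\tr z=\tr(yz)=0$ say that the diagonal of $z$ is a multiple of $\delta$. The conditions $\tr z^\#=\tr(yz)^\#=0$ say that the diagonal of $z^\#$ is a multiple of $y\delta$. Since $\delta_i\delta_je_k=dy_k\delta_k$, there are $s,\lambda\in K$ with
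\[ z_{kk}=s\delta_k,\qquad z_{ij}z_{ji}=\delta_i\delta_j(s^2-\lambda e_k). \]
Define elements of $K$ by
\begin{align*}
p&=z_{12}z_{23}z_{31}/\Delta, & \rho&=s(s^2-\alpha\lambda), & u&=p-\rho,\\
p'&=z_{21}z_{32}z_{13}/\Delta, & \rho'&=s(s^2-\beta\lambda), & u'&=p'-\rho'.
\end{align*}
We take $z_*=\delta^{-1}z^+$, so that $z_*^3=p\neq0$. Put $a=z^3=\det z$. Equation \eqref{eq e} and the expansion of the determinant give
\begin{equation}\label{eq surface}
pp'=\rho\rho'-d^2\lambda^3,\qquad a=\Delta(u+u').
\end{equation}

Let $t=\tr(y^{-1}zyz^{-1})$. Then $ta$ is the sum over all entries $z_{mn}$ of $z_{mn}$ times its cofactor times $y_n/y_m$. Hence
\begin{align*}
ta/\Delta&=(3+\alpha)p+(3+\beta)p'+\sum_k\big(s\lambda e_k-s(s^2-\lambda e_k)(e_k+2)\big)\\
&=(3+\alpha)u+(3+\beta)u'.
\end{align*}

\smallskip
\emph{Step 3: the norm $n(z)$.} Put $x=y/\phi$, so that $\det x=1$ and $(xz)^3=z^3$. Let $t_1=\tr x$, $t_2=\tr x^{-1}$ and $m=3+t_1+t_2$. We have $n(z)=\det(1+P+Q)$ with $P=x^{-1}$ and $Q=zxz^{-1}$. For any $3\times3$ matrices,
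\begin{multline*}
\det(1+P+Q)=1+\tr P+\tr Q+\tr P^\#+\tr Q^\#+\tr P\tr Q-\tr(PQ)\\
+\det P+\det Q+\tr(P^\#Q)+\tr(PQ^\#).
\end{multline*}
Here $P^\#Q=(xz)^2z^{-2}=z^{-1}x^{-1}z$ has trace $t_2$. The matrix $PQ^\#$ is conjugate to its inverse, so has trace $t_1$. Using $t_1t_2=9+\alpha+\beta$, we get
\[ n(z)=3+3t_1+3t_2+t_1t_2-t=3m+\alpha+\beta+3-t. \]
Put $C=3m+\beta$ and $C'=3m+\alpha$, so that $C-C'=d$. By Step 2,
\begin{equation}\label{eq n}
n(z)=\frac{b}{u+u'},\qquad\text{where } b=Cu+C'u'.
\end{equation}
On $V^+$ we have $t=3+\alpha$ and on $V^-$ we have $t=3+\beta$. So $n$ takes the value $C$ on $V^+$ and $C'$ on $V^-$; in particular $n(z_*)=C$. There $h$ is diagonal, which gives
\[ C=\prod(1+x_i+x_ix_j),\qquad C'=\prod(1+x_k+x_kx_j), \]
the products being over the three cyclic permutations. Expanding shows that $(1+x_i+x_ix_j)(1+x_k+x_kx_j)=m$. Therefore
\begin{equation}\label{eq cube}
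CC'=m^3 .
\end{equation}

\smallskip
\emph{Step 4: the symbols.} We now work in $F$, where $a\equiv d(u+u')$. Suppose first that $u=0$. Then \eqref{eq surface} gives $pu'=-d^2\lambda^3$, so $a\equiv p^{-1}$. Also $n(z)=C'\equiv C^{-1}$. So the identity holds with $c=1$.

Suppose now that $u\neq0$. Put $c=d/u\in K^\times$, $q=Cu/d$ and $\nu=b/(du)$. The right side of the identity is $(p,q)$. By \eqref{eq n}, $c\,n(z)\equiv\nu/a$, so the left side is $(a,\nu)$. Since
\[ \nu=1+\frac{C'(u+u')}{du}\qquad\text{and}\qquad \frac{C'(u+u')}{du}\equiv\frac aq , \]
we have $(a,\nu)=(q,\nu)$. It remains to show that $(q,p\nu)=0$.

By \eqref{eq surface}, $pu'=-\rho'u-d^2\lambda^3$. Also $C\rho-C'\rho'=d(s^3+3ms\lambda)$. Hence
\[ p\nu=\frac{Cu(u+\rho)-C'\rho'u-C'd^2\lambda^3}{du}=s^3+q-\frac{(m\lambda)^3}{q}+3ms\lambda, \]
where we used \eqref{eq cube}. This is the norm of $s+\vartheta-m\lambda\vartheta^{-1}$ from $F[\vartheta]/(\vartheta^3-q)$.
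\end{proof}

\section{Main results}\label{sec main}

Assume \eqref{star} until Theorem \ref{thm main}, and fix a class $A\in\Br(K)$ of index $9$. A \emph{decomposition} of $A$ is an expression $A=(f,g)-D$ with $D$ of degree $3$. In a decomposition, $f$ is not a cube and $K(\sqrt[3]f)$ does not split $D$. So Section \ref{sec identity} applies to every $y\in D$ of reduced norm $f$.

We first attach a form to each decomposition. We then show that every form with Tits class $A$ is one and the same of these.

\begin{lem}\label{lem quadrics}
Let $D$ be a division algebra of degree $3$ and let $y,y'\in D^\times$. There is a Kummer element $z$ such that $yz$ and $y'z$ are Kummer.
\end{lem}

\begin{proof}
We need a nonzero solution of three linear and three quadratic equations on $D$. The linear equations leave a space of dimension at least $6$. As $K$ has no quadratic extension, the first quadratic form vanishes on a subspace of dimension $3$. We are left with two plane conics. If they have a common component, it has a rational point. Otherwise they meet in a scheme of length $4$ whose points have degree $1$ or $3$, so one point is rational.
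\end{proof}

\begin{prop}\label{prop independence}
Fix $D$ and $g$. All the forms $\xi(D;a_2,a_3;g)$ with Tits class $A$ are equal.
\end{prop}

\begin{proof}
Let $y\in D^\times$ have reduced norm $f$, with $A=(f,g)-D$. For $z\in\Phi(y)$, put $\xi(z)=\xi(D;fz^3,z^3;g)$. We first show that $\xi(z)$ does not depend on $z$.

Suppose that $z^+\neq0$, and take $z_*$ and $c$ from Proposition \ref{prop identity}. By Lemma \ref{lem centralizer}, the pairs $(yz,z)$ and $(yz_*,z_*)$ extend to markings of $[0,D,-D]$ with multiplier $f$ whose algebras satisfy $\cD_*=\pm\cD$. If $\cD_*=-\cD$, then \eqref{eq tits over F} gives $D_F=0$, which is false. So the two marked forms are isomorphic by Lemma \ref{lem marked}(2). Twisting by $g$ gives $\xi(z)=\xi(z_*)$.

Next, write $V=K(\sqrt[3]v)$, with $v$ chosen so that $D=(v,z^3)$ for all nonzero $z\in V^+$. We have $(f,v)=0$ because $f=N_{V/K}(y)$. For such a $z$, put $w=z^3/f$. Then $D=(v,w)$, and Lemma \ref{lem symmetry} gives
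\begin{equation}\label{eq standard}
\xi(z)=\xi(D;w/f,wf;g)=\xi\big((g,f);v/g,1/(vg);w\big).
\end{equation}
The last form is the twist by $w$ of a marked form which does not depend on $z$ and has multiplier $v^2$. As $(v,w)=D$ does not depend on $z$ either, Lemma \ref{lem marked}(1) shows that $\xi(z)$ is constant on $V^+\setminus\{0\}$.

Thus $\xi(z)$ is constant on the set where $z^+\neq0$. Replacing $\tau$ by $\tau^{-1}$, it is constant on the set where the component $z^-$ in $V^-$ is nonzero. These two sets cover $\Phi(y)$. Indeed, if $z$ and $yz$ were Kummer elements of $V$, then $y$ would be scalar or Kummer, so $f$ would be a cube or a slot of $D$. The two sets also meet. Indeed, for a fixed nonzero $z^+\in V^+$, the condition $z^++z^-\in\Phi(y)$ consists of two linear equations on the three-dimensional space $V^-$. So $\xi(z)$ is independent of $z$.

Now let $(a_2,a_3)$ and $(a_2',a_3')$ be as in the statement, with ratios $f$ and $f'$. Choose Kummer elements $y_2,y_3$ with cubes $a_2,a_3$ and put $y=y_2y_3^{-1}$, so that $y_3\in\Phi(y)$. Define $y'$ in the same way. By Lemma \ref{lem quadrics} there is $z\in\Phi(y)\cap\Phi(y')$. Then
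\[ \xi(D;a_2,a_3;g)=\xi(D;fz^3,z^3;g)=\xi(D;f'z^3,z^3;g)=\xi(D;a_2',a_3';g). \]
The middle equality holds because $(f,g)=(f',g)$, so the two triples of algebras coincide.
\end{proof}

\begin{prop}\label{prop xi f}
Suppose that $f$ occurs in a decomposition $A=(f,g)-D$. There is exactly one form $\xi_f$ with Tits class $A$ which has a marking with multiplier $f$. Moreover, if $A=B+B'$ with $B,B'$ of degree $3$, then $\xi_f$ is the same for all slots $f$ of $B$ and of $B'$.
\end{prop}

\begin{proof}
Fix one decomposition. There is $y\in D$ with $\Nrd(y)=f$, and \eqref{eq standard} is then a form as required. Conversely, take a marked form with Tits class $A$ and multiplier $f$. Its twist by $g^{-1}$ has Tits class $-D$, so Lemma \ref{lem linear descent} applies to that twist. Twisting back, our form is some $\xi(D;a_2,a_3;g)$. Uniqueness follows from Proposition \ref{prop independence}.

If $B=(f,g)=(f',g)$, then Proposition \ref{prop independence} with $D=-B'$ gives $\xi_f=\xi_{f'}$. By Rost's chain lemma, all slots of $B$ give the same form. So do all slots of $B'$. Finally, the form \eqref{eq standard} has a marking with multiplier $f$ and another with multiplier $v^2$, and $v^2$ is a slot of $B'=-D$.
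\end{proof}

\begin{thm}\label{thm main}
Let $K$ be a perfect field of any characteristic satisfying \eqref{star}. Let $G$ be a simply connected $K$-group of type $E_6$ whose Tits algebra has index at most $3$ over some extension of degree at most $3$. Then $H^1(K,G)=1$.
\end{thm}

\begin{proof}
Suppose first that $K$ has characteristic $0$. Then $\omega\in K$, and $G$ is the twist of $\widetilde{\bG}$ by a form with some Tits class $A$. By Gille's theorem we may assume that $A$ has index $9$. Fix $l$ such that $A$ has index $3$ over $K(\sqrt[3]l)$.

Let $\xi$ be any form with Tits class $A$. By Proposition \ref{prop descent}, $\xi=[D_1,D_2,D_3]$ with $l$ a slot of $D_1$. By Corollary \ref{cor normal form}, $\xi=\xi(D;a_2,a_3;g)$ with $a_2$ a slot of both $D$ and $D_2$. Thus $\xi=\xi_f$ for $f=a_2/a_3$. Apply Proposition \ref{prop xi f} to $A=(f,g)-D$ and then to $A=D_1-D_2$. This gives
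\[ \xi=\xi_f=\xi_{a_2}=\xi_l . \]
So there is only one form with Tits class $A$.

It follows that $H^1(K,Z)\to H^1(K,G)$ is surjective. It remains to see that the connecting map $G^{\mathrm{ad}}(K)\to H^1(K,Z)$ is surjective too. On $H(K)$ it is given, up to inversion, by $(y_1,y_2,y_3)\mapsto\Nrd(y_2)/\Nrd(y_3)$. This is onto because reduced norms are.

Now let $K$ have positive characteristic. Let $\mathcal O$ be its ring of Witt vectors, with fraction field $K_0$. The projection from the absolute Galois group of $K_0$ onto that of $K$ has a continuous section \cite[II.4.3, exercises]{Ser94}. The fixed field $K_1$ of this section has the same absolute Galois group as $K$, so it satisfies \eqref{star}. It is a union of finite totally ramified extensions of $K_0$.

The group $G$, a given torsor, the Tits algebra and the finite extensions of $K$ all lift to $\mathcal O$, and indices do not increase on passing to $K_1$. By the first part, the lifted torsor is trivial over a finite totally ramified extension of $K_0$. It is then trivial over the valuation ring of that extension \cite{Nis84}, and hence over its residue field $K$.
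\end{proof}

\begin{coro}\label{cor zero cycles}
Let $K$ be a perfect field with $\cd(K)\leq2$ and let $G$ be a simply connected $K$-group of type $E_6$. If the Tits algebra has index at most $9$, every $G$-torsor has a zero-cycle of degree one, and $H^1(K,G)=1$ when the absolute Galois group of $K$ is pro-$\ell$. If the index is $27$, every $G$-torsor has a zero-cycle of degree $3$.
\end{coro}

\begin{proof}
Let $K_\ell$ be the fixed field of a Sylow $\ell$-subgroup of the absolute Galois group. For $\ell\neq3$ the Tits algebra splits over $K_\ell$, so $H^1(K_\ell,G)=1$ by Gille's theorem.

The field $K_3$ satisfies \eqref{star}. Over it, every maximal subfield of a nontrivial division algebra contains a cubic extension, which divides the index by $3$. If the index is at most $9$, Theorem \ref{thm main} therefore gives $H^1(K_3,G)=1$. A torsor then has a point of degree prime to $\ell$ for every $\ell$. If the index is $27$ over $K_3$, the same argument applies over a cubic extension of $K_3$.
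\end{proof}

\begin{coro}\label{cor towers}
Let $K$ and $G$ be as in Corollary \ref{cor zero cycles}. Suppose that the Tits algebra has index at most $3$ over an extension of its center of degree at most $3$. Then every $G$-torsor is trivial over a finite tower of extensions of degree $2$ or $4$.
\end{coro}

\begin{proof}
Adjoin extensions of degree $2$ or $4$ transfinitely until none is left. The resulting field satisfies \eqref{star} and is a directed union of finite towers. Apply Theorem \ref{thm main} to it.
\end{proof}

\begin{coro}\label{cor classification}
Let $K$ have characteristic $0$, with $\cd(K)\leq2$ and pro-$3$ absolute Galois group. Then $t$ is a bijection from the set of forms whose Tits class has index at most $9$ onto the set of sums of two cubic symbols.
\end{coro}

\begin{proof}
Injectivity follows from Corollary \ref{cor zero cycles}. A class $A$ of index at most $3$ is a symbol, and it is the Tits class of $[0,-A,A]$. A Tits class of index $9$ is a difference $D_1-D_2$ of two symbols by Proposition \ref{prop descent}. Conversely, a sum of two symbols of index $9$ is a Tits class by Proposition \ref{prop xi f}.
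\end{proof}

\end{document}
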